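\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tU}{\tilde U}

\begin{document}

\title[The classification of symplectic toric orbifolds]{A short proof of the classification of compact symplectic toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lerman and Tolman that
labeled polytopes classify compact symplectic toric orbifolds. In the first
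part, the polytope and its labels are read off from Darboux coordinates in
single orbifold charts. In the second, a global isomorphism is obtained from
local ones by averaging their generating functions over the interior of the
polytope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the classification of completely integrable torus
actions on compact symplectic orbifolds. Delzant \cite{De} showed that a compact
symplectic toric manifold is determined by its moment polytope. Lerman and Tolman
\cite{LT} showed that the same holds for orbifolds once each facet carries a
positive integer. Our purpose is to prove their theorem by elementary means.

The main difficulty is uniqueness. Two toric orbifolds with the same labeled
polytope are isomorphic near each orbit, but these local isomorphisms do not
agree on overlaps. The orbifolds are also isomorphic over the interior of the
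polytope, by action-angle coordinates, but this isomorphism need not extend
over the boundary.

\begin{example}
The time one flow of the function $|z|^3$ is a circle equivariant
symplectomorphism of $\C\setminus\{0\}$. It has the form
$z\mapsto e^{ic|z|}z$ with $c\neq 0$, and so has no smooth extension to $\C$.
\end{example}

We use the two kinds of isomorphism together. Over the interior, each local
isomorphism differs from a fixed action-angle isomorphism $g$ by the time one
flow $E_{h_i}$ of a function $h_i$ of the moment map. The $h_i$ may be singular
at the boundary, but their differences are smooth on the orbifold. Consequently,
for a partition of unity $\{\rho_i\}$, the map
\[
   g\circ E_{\sum\rho_i h_i}
\]
extends to a global isomorphism. There is no cocycle condition to check.

We now fix the terms in the theorem. Throughout, $T$ is a torus of dimension $n$,
with Lie algebra $\ft$ and lattice $\ell=\ker(\exp:\ft\to T)$.

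\begin{definition}
A \emph{symplectic toric orbifold} $(M,\omega,T,\phi)$ consists of a connected
symplectic orbifold of dimension $2n$, an effective action of $T$, and an
invariant map $\phi:M\to\ft^*$ with $\iota(\xi_M)\omega=d\langle\phi,\xi\rangle$
for all $\xi\in\ft$. An \emph{isomorphism} is a $T$-equivariant
symplectomorphism. The \emph{structure group} of a point is the stabilizer, in
the finite group of a chart, of a point above it.
\end{definition}

\begin{definition}
An $n$-dimensional convex polytope in $\ft^*$ is \emph{rational} if each facet
has a normal in $\ell$, and \emph{simple} if each vertex lies on exactly $n$
facets. A \emph{labeled polytope} is a rational simple polytope together with a
positive integer $m_F$ for each facet $F$. Labeled polytopes are
\emph{isomorphic} if they differ by a translation that preserves the labels.
We write $v_F\in\ell$ for $m_F$ times the primitive inward normal of $F$.
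\end{definition}

\begin{theorem}[Lerman--Tolman {\cite[Theorem~1.5]{LT}}]\label{main}\
\begin{enumerate}
\item If $(M,\omega,T,\phi)$ is a compact symplectic toric orbifold, then
$\phi(M)$ is a rational simple polytope. Each facet $F$ has a label $m_F$ such
that all points over the relative interior of $F$ have structure group $\Z/m_F\Z$.
\item Two compact symplectic toric orbifolds are isomorphic if and only if their
labeled polytopes are.
\item Every labeled polytope arises from a compact symplectic toric orbifold.
\end{enumerate}
\end{theorem}

The proof in \cite{LT} develops the slice theorem, normal forms along orbits and
Morse--Bott theory for orbifolds, and deduces a general convexity theorem. Its
gluing step, which is joint with Woodward, computes the cohomology of a sheaf of
automorphisms with the help of basic forms and a theorem of Haefliger and Salem
\cite{HS}. For manifolds there is a second proof, by symplectic cutting. It is
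due to Meinrenken \cite{Me}, and Karshon and Lerman \cite{KL} developed it into
an equivalence of categories with principal bundles over manifolds with corners.

We use none of these tools, nor the theorems of Whitney and Schwarz on smooth
invariant functions. We quote only two symplectic results, both classical and
both about manifolds: the equivariant Darboux theorem at a fixed point and, for
part (3), symplectic reduction. The general convexity theorem of \cite{LT} and
its results on complex structures are neither used nor reproved here.

\medskip
\noindent\textsc{Sources.}
Several ingredients are borrowed. The maximal torus argument in
Proposition~\ref{normal} is that of \cite[Lemma~6.1]{LT}, and
Section~\ref{existence} is the construction of \cite{De,LT}.
Lemma~\ref{convex} is a case of the Tietze--Nakajima principle, which Condevaux,
Dazord and Molino \cite{CDM} applied to moment maps; see also \cite{BK}.
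Lemma~\ref{interior} is standard \cite{Du}. Lemma~\ref{extension} is a form of a
fact that \cite{LT} derives from \cite{HS}; the division it requires is treated
through Whitney's theorem in \cite{KK}, and here by the one line formula
\eqref{divide}. The gluing arguments closest to ours are the use of a fine sheaf
in \cite[Section~7]{LT} and the construction of lifts of constant vector fields
by Duistermaat and Pelayo \cite{DP}. What we add is the averaging against $g$,
which removes the cohomology, and the observation that coordinates near a
point suffice, which removes the theory of neighborhoods of orbits.

\part{From orbifolds to polytopes}

\section{Local coordinates}

In this section we find coordinates near a point of a symplectic toric orbifold
in which the form, the moment map and the structure group are all standard.

Orbifolds are those of Satake \cite{Sa}, as in \cite{LT}. A chart is a map
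$\tU\to\tU/\Gamma=U\subset M$, where the finite group $\Gamma$ acts linearly and
each element other than the identity fixes a set of codimension at least two.
In a connected orbifold, the points with trivial structure group therefore form
a connected, open and dense manifold. A diffeomorphism is a homeomorphism that
lifts locally to diffeomorphisms of charts; such a lift is unique up to $\Gamma$.
Functions, forms, metrics and flows are computed in charts, and we denote a
function or form and its lift by the same letter.

The group $\bbT^k=\R^k/\Z^k$ acts on $\C^k$ by $z_j\mapsto e^{2\pi i\theta_j}z_j$.
For the form $\omega_0=\frac1{2i}\sum dz_j\wedge d\bar z_j$, this action has
moment map $(\pi|z_1|^2,\dots,\pi|z_k|^2)$.

The next lemma is the equivariant form of Carath\'eodory's version of Darboux's
theorem. We recall its proof in Appendix~\ref{appendix}.

\begin{lemma}\label{darboux}
Let a compact Lie group $G$ act symplectically on a manifold, fixing a point $o$.
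Let $p_1,\dots,p_r$ be invariant, Poisson commuting functions which vanish at $o$
and have independent differentials there. Then there are a symplectic
representation $(V,\omega_V)$ of $G$ and coordinates $(z,q,p)\in V\times\R^r\times\R^r$
centered at $o$ in which $\omega=\omega_V+\sum dq_j\wedge dp_j$ and $G$ acts
only on $z$, by this representation.
\end{lemma}

\begin{proposition}\label{normal}
Let $x$ be a point of a symplectic toric orbifold $(M,\omega,T,\phi)$, and let
$a=\phi(x)$. The isotropy group $T_x$ is connected. Let $\fh$ be its Lie algebra,
let $k=\dim\fh$, and let $v_{k+1},\dots,v_n$ be any basis of a complement to $\fh$
in $\ft$. Then there are a basis $v_1,\dots,v_k\in\ell$ of $\fh$ and, for all
small $\epsilon>0$, a chart $B\to B/\Gamma=U$ centered at $x$, where
\[
 B=\{(z,q,p)\in\C^k\times\R^{n-k}\times\R^{n-k}\ :\
      \pi|z_j|^2<\epsilon\ \ (j\le k),\quad |q_j|,|p_j|<\epsilon\ \ (j>k)\},
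\]
such that $\omega=\omega_0+\sum_{j>k}dq_j\wedge dp_j$ and
\begin{equation}\label{standard}
 \langle\phi-a,v_j\rangle=\begin{cases}\pi|z_j|^2,& j\le k,\\ p_j,& j>k,\end{cases}
 \qquad\quad
 \Gamma=\Big\{\theta\in\bbT^k : \sum_{j\le k}\theta_jv_j\in\ell\Big\}.
\end{equation}
\end{proposition}

We call this a \emph{standard chart} at $x$.

\begin{proof}
Average a Riemannian metric over $T$. An element of $T$ that fixes a nonempty open
set pointwise is the identity, because it acts as an isometry on the connected,
dense manifold of nonsingular points, and the action is effective.

Take as chart a small geodesic ball $\tU$, in normal coordinates, whose center $o$
lies over $x$ and is fixed by $\Gamma$. An element of $T_x$ takes geodesics from
$x$ to geodesics from $x$, so it lifts to an orthogonal transformation of $\tU$.
Let $G$ be the group of all these lifts. By the first paragraph, $G/\Gamma=T_x$.

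The vector field on $\tU$ induced by $\xi\in\ft$ vanishes at $o$ exactly when
$\xi\in\fh$. The time one flows of these vanishing fields define a homomorphism
$e:\fh\to G$ which lifts $\exp$. Since $e(\ell\cap\fh)\subset\Gamma$, the kernel
of $e$ has finite index in $\ell\cap\fh$. Thus $e(\fh)$ is a $k$-dimensional torus
of finite index in $G$, and $G$ is compact. Moreover $G$ preserves $\omega$ and
$\phi$, so it commutes with the Hamiltonian flows that make up $e(\fh)$.

Apply Lemma~\ref{darboux} to $G$ and the functions $p_j=\langle\phi-a,v_j\rangle$,
$j>k$. The resulting representation $V$ is faithful and has dimension $2k$. As $G$
is compact, we may take $(V,\omega_V)=(\C^k,\omega_0)$ and $G\subset U(k)$. Then
$e(\fh)$ is a maximal torus of $U(k)$, which we may take to be $\bbT^k$. This torus
is its own centralizer, so $G=\bbT^k$. In particular $T_x$ is connected.

Choose the basis $v_1,\dots,v_k$ of $\fh$ for which
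$e(\sum\theta_jv_j)=\theta\in\bbT^k$. The projection $G\to T_x$ is then
$\theta\mapsto\exp\sum\theta_jv_j$. This gives $v_j\in\ell$ and the formula for
$\Gamma$. Finally, for $j\le k$ the functions $\langle\phi-a,v_j\rangle$ and
$\pi|z_j|^2$ have the same flow and vanish at $o$, so they are equal.
\end{proof}

\begin{remark}\label{read}
In a standard chart the flow of $\sum\theta_jv_j$ rotates each $z_j$ at rate
$2\pi\theta_j$ and translates each $q_j$ at rate $\theta_j$. Hence:
\begin{enumerate}
\item[(a)] Two points of $B$ with the same value of $\phi$ are joined within $B$
by a flow line of some $\xi\in\ft$.
\item[(b)] The isotropy group of the point of $U$ below $(z,q,p)$, being connected,
is the subtorus whose Lie algebra is spanned by the $v_j$, $j\le k$, with $z_j=0$.
\item[(c)] The set $\phi(U)$ is a convex, relatively open neighborhood of $a$ in
the cone
\[
  C=\{\alpha\in\ft^* : \langle\alpha-a,v_j\rangle\ge0\text{ for } j\le k\}.
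\]
\end{enumerate}
\end{remark}

\section{Convexity and labels}

In this section we prove part (1) of Theorem~\ref{main}. Convexity follows from
the fact that a shortest polygonal path has no corners.

\begin{lemma}\label{convex}
Let $Q$ be a compact connected Hausdorff space and let $f:Q\to\R^n$ be continuous.
Suppose that each point has a compact neighborhood which $f$ maps injectively onto
a convex set. Then $f$ is injective and $f(Q)$ is convex.
\end{lemma}

\begin{proof}
Choose such neighborhoods $N_1,\dots,N_r$ whose interiors cover $Q$, and fix
$u,u'\in Q$. A \emph{chain} is a sequence $u=u_0,\dots,u_s=u'$ in which each
consecutive pair lies in a common $N_i$. Its length is $\sum|f(u_j)-f(u_{j-1})|$.
Chains exist because $Q$ is connected. If two steps use the same $N_i$, the points
between them can be omitted without increasing the length. So it is enough to
minimize over chains with $s=r$, allowing repetitions. These form a compact set,
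and hence there is a shortest chain.

Delete consecutive repetitions from it. Each step now has positive length, and the
corresponding segment lifts to a path in $N_i$. Suppose that two successive
segments, meeting at $f(u_j)$, have different directions. Choose points
$u^-,u^+\ne u_j$ on the two lifts, so close to $u_j$ that they lie in a common
$N_i$. Replacing $u_j$ by $u^-,u^+$ gives a shorter chain, which is impossible.
Thus all the segments have the same direction. It follows that
$[f(u),f(u')]\subset f(Q)$, and that the chain has no steps if $f(u)=f(u')$.
\end{proof}

\begin{proposition}\label{polytope}
For a compact symplectic toric orbifold, $\phi$ induces a homeomorphism from $M/T$
onto $\Delta=\phi(M)$, and part (1) of Theorem~\ref{main} holds. In a standard chart
at $x$, the vectors $v_1,\dots,v_k$ are the vectors $v_F$ of the facets containing
$\phi(x)$.
\end{proposition}

\begin{proof}
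In a standard chart, the closure of a smaller box $B$ projects to a compact
neighborhood in $M/T$. By Remark~\ref{read}(a) and \eqref{standard}, $\phi$ maps this
neighborhood injectively onto a convex set. By Lemma~\ref{convex}, $\Delta$ is convex
and $M/T\to\Delta$ is a homeomorphism. In particular $\phi:M\to\Delta$ is open.

Therefore, for a standard chart at $x$, the set $\Delta$ coincides with the cone $C$
near $\phi(U)$. No point of $\phi(U)$ other than $a$ can be an extreme point of $\Delta$.
By compactness $\Delta$ has finitely many extreme points, so it is a polytope.
The facets through $a$ are $F_1,\dots,F_k$, with independent inward normals
$v_1,\dots,v_k\in\ell$. Hence $\Delta$ is simple and rational.

Write $v_j$ as $m_j$ times a primitive vector, with $m_j>0$. The points of $U$ over
the relative interior of $F_j$ are those at which $z_j$ is the only vanishing complex
coordinate. By \eqref{standard}, their structure group is
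\[
   \{\theta\in\R/\Z:\theta v_j\in\ell\}\cong\Z/m_j\Z .
\]
Structure groups are constant along orbits, that is, along the fibers of $\phi$.
So on the relative interior of a facet $F$ the structure group is cyclic of locally
constant, hence constant, order $m_F$. It follows that $m_j=m_{F_j}$ and $v_j=v_{F_j}$.
\end{proof}

\part{From polytopes to orbifolds}

\section{Isomorphisms over parts of the polytope}

In this section we construct isomorphisms near each orbit and over the interior of
the polytope, and we determine which automorphisms extend over the boundary.

Let $(M,\omega,T,\phi)$ and $(M',\omega',T,\phi')$ be compact symplectic toric
orbifolds with the same labeled polytope $\Delta$, and let $\Delta^\circ$ be its interior.
For a relatively open set $W\subset\Delta$, put $M_W=\phi^{-1}(W)$ and
$W^\circ=W\cap\Delta^\circ$. In a standard chart, $\phi^{-1}(\Delta^\circ)$ is given by
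$z_1\cdots z_k\neq0$, so $M_{W^\circ}$ is dense in $M_W$. An \emph{isomorphism over $W$}
is an equivariant symplectomorphism $f:M_W\to M'_W$ with $\phi'\circ f=\phi$.
Automorphisms over $W$ are defined in the same way.

\begin{lemma}\label{local}
Each $a\in\Delta$ has a convex, relatively open neighborhood over which $M$ and $M'$
are isomorphic.
\end{lemma}

\begin{proof}
Choose points of $M$ and $M'$ over $a$. By Propositions~\ref{normal} and~\ref{polytope},
they have standard charts with the same $v_1,\dots,v_n$ and the same $\epsilon$, hence with
the same $B$ and $\Gamma$. The identity of $B$ induces a symplectomorphism $f:U\to U'$
with $\phi'\circ f=\phi$.

Suppose that $y$ and $t\cdot y$ both lie in $U$. By Remark~\ref{read}(a), there is a
$\xi\in\ft$ with $t\cdot y=\exp\xi\cdot y$ and $f(t\cdot y)=\exp\xi\cdot f(y)$. By
Remark~\ref{read}(b), $y$ and $f(y)$ have the same isotropy group. Hence
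$f(t\cdot y)=t\cdot f(y)$. So $f$ extends equivariantly to $T\cdot U$, and likewise
$f^{-1}$ extends to $T\cdot U'$. This gives an isomorphism over $\phi(U)$.
\end{proof}

If $W\subset\Delta^\circ$ is open and $h\in C^\infty(W)$, then $dh$ takes values in $\ft$.
The time one flow of $h\circ\phi$ is the automorphism
\[
   E_h(y)=\exp\big(dh(\phi(y))\big)\cdot y
\]
over $W$. Note that $E_h\circ E_{h'}=E_{h+h'}$.

\begin{lemma}\label{interior}
The orbifolds $M$ and $M'$ are isomorphic over $\Delta^\circ$. Every automorphism over
a convex open set $W\subset\Delta^\circ$ is $E_h$ for some $h\in C^\infty(W)$.
\end{lemma}

\begin{proof}
Over $\Delta^\circ$ we have $k=0$. So $M_{\Delta^\circ}$ is a manifold, $T$ acts freely on
it, and $\phi$ is a principal $T$-bundle. This bundle is trivial because $\Delta^\circ$
is convex. A trivialization and a basis of $\ell$ give coordinates $q\in\R^n/\Z^n$ and
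$p=\phi$. The closed form $\omega-\sum dq_j\wedge dp_j$ is annihilated by every
$\partial/\partial q_j$, so it is pulled back from $\Delta^\circ$. By the Poincar\'e lemma
it equals $\sum db_j\wedge dp_j$ for some functions $b_j(p)$. Replacing $q$ by $q+b(p)$,
we obtain $\omega=\sum dq_j\wedge dp_j$. The same applies to $M'$, which proves the first
claim.

An automorphism over $W$ has the form $(q,p)\mapsto(q+b(p),p)$, and $b$ lifts to $\R^n$
because $W$ is convex. Since the automorphism is symplectic, $\sum b_j\,dp_j$ is closed.
It therefore equals $dh$ for some $h$.
\end{proof}

\begin{lemma}\label{extension}
Let $W\subset\Delta$ be relatively open and let $h\in C^\infty(W^\circ)$. Then $E_h$
extends to an automorphism over $W$ if and only if $h\circ\phi$ extends to a smooth
function on $M_W$.
\end{lemma}

\begin{proof}
A smooth extension of $h\circ\phi$ is invariant, by density. Its flow commutes with $T$
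and preserves the compact fibers of $\phi$. So the flow is complete, and its time one map
is an automorphism extending $E_h$.

Conversely, let $\psi$ extend $E_h$. By density, it suffices to extend $h\circ\phi$
smoothly in a chart at each $x\in M_W$. We have $\psi(x)=\exp\xi\cdot x$ for some
$\xi\in\ft$. Subtracting the linear function $\xi$ from $h$, we may assume that $\psi(x)=x$.
Then in a standard chart at $x$, the map $\psi$ lifts to a map $(z,q,p)\mapsto(z',q',p')$
from a smaller box $B_1$ into $B$. The lift preserves $\omega$ and $\phi$. Hence $p'=p$ and
$|z'_j|=|z_j|$, and the lift commutes with rotation of each $z_j$.

If a smooth function $w$ on a disc about $0\in\C$ satisfies
$w(e^{i\vartheta}z)=e^{i\vartheta}w(z)$, then $w=z\,w_z-\bar z\,w_{\bar z}$. It follows that
$\frac{d}{ds}\big(s\,w(sz)\big)=2sz\,w_z(sz)$, and so
\begin{equation}\label{divide}
    w(z)=z\int_0^1 2s\,w_z(sz)\,ds .
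\end{equation}
Apply this to $z'_j$ as a function of $z_j$, with the other coordinates as parameters.
We find that $z'_j/z_j$ extends smoothly to $B_1$. It has modulus one and $B_1$ is convex,
so it equals $e^{2\pi i\theta_j}$ for a smooth real function $\theta_j$. For $j>k$, put
$\theta_j=q'_j-q_j$.

By construction, $\psi$ moves the point below $b\in B_1$ by $\exp\sum\theta_j(b)v_j$.
The set $B_1^\circ=\{z_1\cdots z_k\ne0\}$ is connected and dense in $B_1$, and $T$ acts
freely at the points below it. On $B_1^\circ$ the continuous map
$(dh)\circ\phi-\sum\theta_jv_j$ thus takes values in $\ell$, and so is constant. Hence
$(dh)\circ\phi$ extends smoothly to $B_1$, and so does the closed form
$d(h\circ\phi)=\langle d\phi,(dh)\circ\phi\rangle$. A suitable primitive of the extended
form agrees with $h\circ\phi$ on the connected set $B_1^\circ$.
\end{proof}

\section{From local isomorphisms to a global one}

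In this section we prove part (2) of Theorem~\ref{main}.

\begin{theorem}
Two compact symplectic toric orbifolds are isomorphic if and only if their labeled
polytopes are.
\end{theorem}

\begin{proof}
An isomorphism preserves structure groups, and it preserves the moment map up to a
constant. So it induces an isomorphism of labeled polytopes.

For the converse, translate $\phi'$ so that $M$ and $M'$ have the same labeled polytope
$\Delta$. By Lemma~\ref{local}, there is a finite cover of $\Delta$ by convex, relatively
open sets $W_i$, with isomorphisms $f_i$ over $W_i$. By Lemma~\ref{interior}, there are an
isomorphism $g$ over $\Delta^\circ$ and functions $h_i\in C^\infty(W_i^\circ)$ such that
\[
     f_i=g\circ E_{h_i}\qquad\text{over } W_i^\circ .
\]
The automorphism $f_i^{-1}\circ f_j$ over $W_i\cap W_j$ extends $E_{h_j-h_i}$. By
Lemma~\ref{extension}, $(h_j-h_i)\circ\phi$ extends smoothly to $M_{W_i\cap W_j}$.

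Choose smooth functions $\rho_j$ on $\ft^*$ whose restrictions to $\Delta$ form a partition
of unity subordinate to $\{W_j\}$. Define
\[
    h=\sum_j\rho_jh_j\in C^\infty(\Delta^\circ),\qquad f=g\circ E_h .
\]
Over $W_i^\circ$ we have $f=f_i\circ E_{h-h_i}$, and
\[
    (h-h_i)\circ\phi=\sum_j(\rho_j\circ\phi)\cdot\big((h_j-h_i)\circ\phi\big).
\]
Each term on the right extends smoothly to $M_{W_i}$. By Lemma~\ref{extension}, $f$ extends
to an isomorphism over $W_i$. These extensions agree on overlaps, by density, so they form
an isomorphism $M\to M'$.
\end{proof}

\section{Existence}\label{existence}

In this section we prove part (3) of Theorem~\ref{main}. We use symplectic reduction in
the following form \cite{MW,We2}. Let a compact abelian Lie group $K$ act on a symplectic
manifold with an invariant moment map. Let $Z$ be a level set on which all stabilizers are
finite, and on a dense subset of which they are trivial. Then $Z$ is a submanifold of
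codimension $\dim K$, and $Z/K$ is an orbifold whose structure groups are the stabilizers.
The restriction of the symplectic form to $Z$ descends to a symplectic form on $Z/K$.

\begin{theorem}
Every labeled polytope $\Delta$ arises from a compact symplectic toric orbifold.
\end{theorem}

\begin{proof}
Let $F_1,\dots,F_N$ be the facets and put $v_j=v_{F_j}$. Then $\Delta$ is defined by
inequalities $L_j(\alpha)=\langle\alpha,v_j\rangle-c_j\ge0$. The $v_j$ span $\ft$. So
$L=(L_1,\dots,L_N):\ft^*\to\R^N$ is injective, and the homomorphism $\bbT^N\to T$ given by
$\theta\mapsto\exp\sum\theta_jv_j$ is surjective. Let $K$ be its kernel, with Lie algebra
$\fk$. Let $\mu(z)=(\pi|z_j|^2)_j$ be the moment map of $\bbT^N$ on $\C^N$.

The affine space $L(\ft^*)$ is a translate of the annihilator of $\fk$. Hence
\[
    Z=\mu^{-1}(L(\ft^*))=\mu^{-1}(L(\Delta))
\]
is a level set of the moment map of $K$. The map $\phi=L^{-1}\circ\mu$ takes $Z$ onto
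$\Delta$, and its fibers are the orbits of $\bbT^N$. The set $Z$ is compact and connected,
and $\phi^{-1}(\Delta^\circ)$ is dense in it.

The stabilizer in $K$ of a point over $\alpha\in\Delta$ is
\[
   \Big\{\theta\in\bbT^N:\ \theta_j=0\text{ whenever }\alpha\notin F_j,\ \
        \sum\theta_jv_j\in\ell\Big\}.
\]
It is finite, because the normals of the facets through a point of a simple polytope are
independent. It is trivial over $\Delta^\circ$, and it is $\Z/m_{F_j}\Z$ over the relative
interior of $F_j$. Thus $M=Z/K$ is a compact connected symplectic orbifold of dimension
$2N-2(N-n)=2n$, with the required structure groups.

The torus $T=\bbT^N/K$ acts on $M$, and acts freely over $\Delta^\circ$. For $\theta\in\R^N$
we have $\langle\mu,\theta\rangle=\langle\phi,\sum\theta_jv_j\rangle-\sum c_j\theta_j$ on $Z$.
Hence $\phi$ descends to a moment map for this action, with image $\Delta$.
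\end{proof}

\appendix

\section{Darboux coordinates}\label{appendix}

In this appendix we give the usual inductive proof of Lemma~\ref{darboux}, keeping track of
the group. The Hamiltonian vector field $X_f$ is defined by $\iota(X_f)\omega=df$.

\begin{proof}[Proof of Lemma~\ref{darboux}]
The case $r=0$ is the equivariant Darboux theorem \cite{We1}: near a fixed point, a symplectic
action of a compact group is equivariantly symplectomorphic to the linear action on the
tangent space.

Let $r\ge1$. The fields $X_{p_j}$ commute and are independent at $o$. So near $o$ there is a
function $q_1$ with $q_1(o)=0$ and $X_{p_j}q_1=\delta_{1j}$ for all $j$. Averaging over $G$
preserves these conditions, so we may take $q_1$ to be invariant. The fields $X_{p_1}$ and
$-X_{q_1}$ commute, and their flows translate $q_1$ and $p_1$ respectively. Applied to the
invariant symplectic submanifold $S=\{q_1=p_1=0\}$, these flows identify a neighborhood of $o$
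equivariantly with a neighborhood of $(o,0)$ in $S\times\R^2$. Under this identification
$\omega=\omega|_S+dq_1\wedge dp_1$, and $G$ acts trivially on $\R^2$. The functions
$p_2,\dots,p_r$ are constant along both flows. They are therefore functions on $S$, where they
satisfy the hypotheses of the lemma, and the result follows by induction.
\end{proof}

\end{document}
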